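# A half-turn proof of homological stability for configuration spaces of closed manifolds

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of the theorems of Bendersky and Miller on the rational homology and the $p$-torsion of configuration spaces of closed manifolds. Earlier proofs localise the compactified tangent bundle fibrewise in order to find enough self-maps of it. We show that the required self-maps exist without localising, because a rotation through $\pi$ makes the only obstruction cancel. The argument treats all primes, and orientable and non-orientable manifolds, at once. It also covers the case excluded from the theorem of Cantero and Palmer: the prime $2$ when the Euler characteristic is odd.

## 1. Introduction

Let $M$ be a closed connected smooth manifold of dimension $n\ge2$ with Euler characteristic $\chi$. Let $C_k(M)$ be the space of $k$-element subsets of $M$.

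### Known results

Bendersky and Miller [BM, Corollary 3.8 and Theorem 4.7] proved two statements for $i\le\min(k,j)/2$.

**Rational stability.** If $k,j\ne\chi/2$, a zigzag of maps of spaces induces $H_i(C_k(M);\mathbb Q)\cong H_i(C_j(M);\mathbb Q)$.

**Torsion stability.** The $p$-torsion subgroups of $H_i(C_k(M);\mathbb Z)$ and $H_i(C_j(M);\mathbb Z)$ are isomorphic in each of these cases:

1. $M$ is parallelisable and $k/j$ is a unit in $\mathbb Z_{(p)}$.
2. $n$ is odd and $p\ge(n+3)/2$.
3. $n$ is even, $p\ge(n+3)/2$, and $(2k-\chi)/(2j-\chi)$ is a unit in $\mathbb Z_{(p)}$.
4. $M$ is an orientable surface and $(2k-\chi)/(2j-\chi)$ is a unit in $\mathbb Z_{(p)}$.

Rational stability of the homology groups, without the exception at $\chi/2$, is due to Church [Ch]. Randal-Williams [RW] and Knudsen [Kn] gave other proofs. For odd $n$, Kupers and Miller [KM] proved that the integral homology groups stabilise as abstract groups.

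The simplest proof I know of both statements is that of Cantero and Palmer [CP, Theorem A]. They also removed the bound $p\ge(n+3)/2$. In even dimensions their theorem applies at every prime, except $p=2$ when $\chi$ is odd.

### The theorem

Choose a Riemannian metric and let $E=S(TM\oplus\mathbb R)$ be the unit sphere bundle. Stereographic projection identifies $E$ with the fibrewise one-point compactification of $TM$. Let $\Gamma_k$ be the space of sections of $E$ of degree $k$, where the degree is the signed number of zeros (see §2).

Fix a subring $\Lambda\subseteq\mathbb Q$. A *$\Lambda$-equivalence* is a map that induces an isomorphism on $H_*(-;\Lambda)$.

**Theorem.** *Let $k,j$ be integers, and suppose that either*

*(a) $n$ is even and $2j-\chi=\lambda(2k-\chi)$ for a unit $\lambda$ of $\Lambda$, or*

*(b) $n$ is odd and $j-k\in2\Lambda$.*

*Then for some integer $l$ there are $\Lambda$-equivalences $\Gamma_k\to\Gamma_l\leftarrow\Gamma_j$, given by composition with fibrewise self-maps of $E$. For $k,j\ge 0$, the zigzag*
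$$C_k(M)\longrightarrow\Gamma_k\longrightarrow\Gamma_l\longleftarrow\Gamma_j\longleftarrow C_j(M),$$
*whose outer arrows are the scanning maps, induces*
$$H_i(C_k(M);\Lambda)\cong H_i(C_j(M);\Lambda)\qquad\text{for } i\le\min(k,j)/2.$$

Taking $\Lambda=\mathbb Q$ gives rational stability. For torsion stability take $\Lambda=\mathbb Z_{(p)}$, since the $p$-torsion of an abelian group $G$ is the torsion subgroup of $G\otimes\mathbb Z_{(p)}$. The four cases follow:

- Cases 3 and 4 fall under (a). So does case 1 for even $n$, because then $\chi=0$.
- Case 2 falls under (b), because $p$ is odd.
- Case 1 for odd $n$ falls under (b). Either $p$ is odd, or $p=2$ and $k\equiv j\pmod 2$.

### What is new

The strategy of scanning and then composing with a fibrewise map is that of [BM]. The new step is Lemma 2, which produces the fibrewise maps on $E$ itself. This removes most of the machinery:

| Step | In [CP] | Here |
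|---|---|---|
| Constructing self-maps | Fibrewise localisation of $E$ and of the Stiefel bundle $V_2(TM\oplus\mathbb R)$, and sections of the latter | A vector field and a half-turn |
| Their effect on degree | Intersection numbers, extended to localised sections | The square of the Thom class |
| Their effect on homology | Møller's nilpotence and localisation theorems [Mø], and Dold's theorem [Do] | The Serre spectral sequence with constant coefficients |

Unlike [BM], we also need no calculation of $\pi_q(S^n)$ for $q>n$.

Part (a) has no exception at the prime $2$. It therefore has the following consequence, which I have not found in the literature.

**Corollary.** *If $\chi$ is odd, then $H_i(C_k(M);\mathbb Z_{(2)})$ is independent of $k$ for $k\ge2i$. So is the $2$-torsion of $H_i(C_k(M);\mathbb Z)$.*

Indeed, $n$ is then even and every $2k-\chi$ is odd. Examples are $\mathbb{RP}^{2m}$ and $\mathbb{CP}^{2m}$.

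### Quoted results

Apart from textbook topology we use two classical theorems. Both also underlie [BM] and [CP].

**(MS)** (McDuff [Mc, Theorem 1.1], with the range of Segal [Se, Proposition A.1].) The scanning map $C_k(M)\to\Gamma_k$ induces an isomorphism on $H_i(-;\mathbb Z)$ for $i\le k/2$.

**(SW)** (The Serre–Whitehead theorem; see [HMR, Chapter II].) A map between path-connected simple spaces is a $\Lambda$-equivalence if and only if it induces an isomorphism on $\pi_*\otimes\Lambda$.

A space is *simple* if $\pi_1$ acts trivially on all its homotopy groups. We apply (SW) only to spheres and to components of their iterated loop spaces.

## 2. Degrees of sections

Let $\mathcal O$ denote the orientation local system of $M$, and also its pullback to $E$. Let $U\in H^n(E;\mathcal O)$ be the image of the Thom class of $TM$. Let $\omega\in H^n(E;\mathcal O)$ be the pullback of the generator of $H^n(M;\mathcal O)\cong\mathbb Z$ dual to the twisted fundamental class $[M]$. The *degree* of a section $\sigma$ is
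$$\deg\sigma=\langle\sigma^*U,[M]\rangle .$$

The section at infinity splits off the cohomology of $M$, so the Thom isomorphism gives
$$H^n(E;\mathcal O)=\mathbb Z\,U\oplus\mathbb Z\,\omega,\qquad H^{2n}(E;\mathbb Z)=\mathbb Z\,\omega U\cong\mathbb Z.$$
We have $\omega^2=0$. We also have $U^2=\chi\,\omega U$, because the square of a Thom class is its product with the Euler class.

A *fibrewise map of degree $r$* is a map $f:E\to E$ over the identity of $M$ that has degree $r$ on each fibre. The next lemma is a cohomological form of the intersection calculation in [BM].

**Lemma 1.** *Let $f$ be a fibrewise map of degree $r\neq0$. There is an integer $c$ such that $\deg(f\sigma)=r\deg\sigma+c$ for all sections $\sigma$. If $n$ is even, then*
$$2\deg(f\sigma)-\chi=r\,(2\deg\sigma-\chi).$$

*Proof.* We have $f^*\omega=\omega$. Restriction to a fibre shows that $f^*U=rU+c\,\omega$ for some integer $c$, which proves the first claim.

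If $n$ is even, then $U$ and $\omega$ commute. Applying $f^*$ to $U^2=\chi\,\omega U$ gives $r^2\chi+2rc=r\chi$. Hence $2c=(1-r)\chi$, which is the second claim. ∎

Fix a finite CW structure on $M$ with a single $n$-cell. One is obtained by merging the top simplices of a triangulation along a spanning tree of the dual graph.

Every section over the $(n-1)$-skeleton extends to $M$, since $\pi_{n-1}(S^n)=0$. The group $\pi_n(S^n)=\mathbb Z$ acts freely and transitively on the homotopy classes of extensions relative to the skeleton. A generator changes the degree by $\pm1$, because $U$ restricts to a generator on each fibre. Thus:

**(D)** *The degree is a bijection from the path components of the space of extensions of a given section over the $(n-1)$-skeleton to $\mathbb Z$. In particular, every integer is the degree of a section.*

## 3. The half-turn

Regard $S^n$ as the unit sphere in $\mathbb R^n\oplus\mathbb R$, with north pole $N=(0,1)$ and equator $S^{n-1}$. Fix an integer $r$. For $u\in S^{n-1}$, let $\phi_u:S^n\to S^n$ multiply the angle in the $(u,N)$-plane by $r$:
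$$\phi_u\big(y+t(u\cos\theta+N\sin\theta)\big)=y+t(u\cos r\theta+N\sin r\theta),\qquad y\perp u,N,\quad t\ge0 .$$
This is the map that [CP] associate to a $2$-frame. It is an iterated suspension of the $r$th power map of the circle, so it has degree $r$. We obtain a continuous map
$$\phi:S^{n-1}\to\mathcal F,\qquad u\mapsto\phi_u,$$
where $\mathcal F$ is the space of unbased self-maps of $S^n$ of degree $r$. Two properties are immediate from the formula.

- **(i)** If $g\in O(n+1)$ and $gN=\pm N$, then $g\phi_ug^{-1}=\phi_{gu}$. This holds because $\theta\mapsto r\theta$ commutes with $\theta\mapsto-\theta$.
- **(ii)** If $r$ is odd, then $\phi_u$ fixes the equator pointwise. Indeed, on the equator $t=0$ or $\theta\in\{0,\pi\}$.

Base points can be ignored in $\pi_{n-1}(\mathcal F)$. To see this, consider the evaluation fibration $\mathcal F\to S^n$. Its fibre is a component of $\Omega^nS^n$, and so is simple. The inclusion of the fibre is onto on $\pi_1$ and on $\pi_{n-1}$, so $\pi_1(\mathcal F)$ acts trivially on $\pi_{n-1}(\mathcal F)$. Hence $\pi_{n-1}(\mathcal F)$ is an abelian group whose elements are the free homotopy classes of maps $S^{n-1}\to\mathcal F$.

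**Lemma 2.** *In $\pi_{n-1}(\mathcal F)$ we have $2[\phi]=0$. If $r$ is odd, then $[\phi]=0$.*

*Proof.* Consider the half-turn
$$g=\operatorname{diag}(1,\dots,1,-1,-1)\in SO(n+1).$$
It exchanges the two hemispheres, acts on the equator as a reflection, and fixes the point $e=(1,0,\dots,0)$ of the equator. Since $SO(n+1)$ is connected, conjugation by $g$ is homotopic to the identity of $\mathcal F$. By (i),
$$[\phi]=[u\mapsto\phi_{gu}]=-[\phi].$$

Now let $r$ be odd. By (ii), we may choose the vector independently on the two hemispheres. That is, there is a continuous map $F:S^{n-1}\times S^{n-1}\to\mathcal F$ with
$$F(u,w)=\begin{cases}\phi_u&\text{on the northern hemisphere,}\\ \phi_w&\text{on the southern hemisphere.}\end{cases}$$
(Its values have degree $r$ because its domain is connected and $F(u,u)=\phi_u$.)

Put $\alpha=[F(-,e)]$ and $\beta=[F(e,-)]$. In $\pi_{n-1}(S^{n-1}\times S^{n-1})$ the diagonal is the sum of the two axes, so $[\phi]=\alpha+\beta$. Since $g$ exchanges the hemispheres, (i) gives
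$$g\,F(u,e)\,g^{-1}=F(e,gu).$$
As a function of $u$, the left side represents $\alpha$ and the right side represents $-\beta$. Hence $[\phi]=\alpha+\beta=0$. ∎

**Proposition 3.** *If $r$ is odd or $\chi$ is even, then there is a fibrewise map $f_r:E\to E$ of degree $r$.*

*Proof.* Take a vector field whose zeros lie in the interior of a closed disc $D\subset M$. Normalise it to a unit vector field $v$ on $M\setminus\operatorname{int}D$. Over a point $x$ of this set, define $f_r$ to be $\phi_{v(x)}$. By (i), this does not depend on a choice of orthonormal basis of $T_xM$.

Trivialise $TM$ orthogonally over $D$. By the Poincaré–Hopf theorem, $v:\partial D\to S^{n-1}$ has degree $\pm\chi$. So the family $\phi\circ v:\partial D\to\mathcal F$ represents $\pm\chi[\phi]$, which is zero by Lemma 2. The family therefore extends over $D$. ∎

## 4. Fibrewise maps are homology equivalences

The next lemma can be deduced from [Mø]. We prove it directly by the usual induction over cells.

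**Lemma 4.** *Let $f$ be a fibrewise map whose degree $r$ is a unit in $\Lambda$, and suppose that $f$ carries $\Gamma_k$ into $\Gamma_l$. Then $f:\Gamma_k\to\Gamma_l$ is a $\Lambda$-equivalence.*

*Proof.* Build $M$ from the empty set one cell at a time, with the $n$-cell last. Write $\Gamma(X)$ for the space of sections over a subcomplex $X$. We show by induction that $\Gamma(X)$ is path-connected and that $f:\Gamma(X)\to\Gamma(X)$ is a $\Lambda$-equivalence. At the last step, we replace $\Gamma(M)$ by $\Gamma_k$ in the source and by $\Gamma_l$ in the target. The case $X=\emptyset$ is trivial.

Let $Y=X\cup e^d$, and trivialise the pullback of $E$ to the disc $D^d$. The restriction map $\Gamma(Y)\to\Gamma(X)$ is a pullback of the fibration
$$q:\operatorname{Map}(D^d,S^n)\longrightarrow\operatorname{Map}(\partial D^d,S^n).$$
The base of $q$ is path-connected and its fibre is $\Omega^dS^n$. For $d<n$ this fibre is path-connected. For $d=n$, (D) shows that passing to $\Gamma_k$ or $\Gamma_l$ selects exactly one component of each fibre. So at every step we have fibrations over $\Gamma(X)$ with path-connected fibres, and their total spaces are path-connected.

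*The monodromy is trivial.* Since the fibres are path-connected, every loop in $\Gamma(X)$ lifts to a loop. Its image in the base of $q$ therefore comes from a loop in the simply connected space $\operatorname{Map}(D^d,S^n)\simeq S^n$, and is null-homotopic. Thus $\pi_1\Gamma(X)$ acts trivially on the homology of the fibre.

*The map of fibres is a $\Lambda$-equivalence.* Over $D^d$, the map $f$ is a family of self-maps of $S^n$. This family is homotopic to a constant family $h$, where $h$ has degree $r$. Fibre transport in $q$ then identifies the map of fibres, up to homotopy, with $\Omega^dh$ from one component of $\Omega^dS^n$ to another. Since $r$ is a unit, $h$ is a $\Lambda$-equivalence. By (SW), $h$ is an isomorphism on $\pi_*\otimes\Lambda$, and hence so is $\Omega^dh$ on each component. By (SW) again, the map of fibres is a $\Lambda$-equivalence.

The map of bases is a $\Lambda$-equivalence by induction. By the universal coefficient theorem, $f$ induces an isomorphism of the $E^2$-pages of the Serre spectral sequences with coefficients in $\Lambda$. It is therefore a $\Lambda$-equivalence of total spaces. ∎

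## 5. Proof of the theorem

By (MS), it suffices to construct the $\Lambda$-equivalences between the section spaces.

**(a) $n$ even.** If $2k=\chi$, then $j=k$ and there is nothing to prove. Otherwise write $\lambda=r/s$ in lowest terms, so that
$$r(2k-\chi)=s(2j-\chi).$$
Choose integers $a,b$ with $ar+bs=1$. Then $1/s=a\lambda+b\in\Lambda$, so $s$ and $r=\lambda s$ are units of $\Lambda$.

Since $r$ divides $2j-\chi$ and $s$ divides $2k-\chi$, both are odd if $\chi$ is odd. Proposition 3 therefore provides $f_r$ and $f_s$. By Lemma 1 they carry $\Gamma_k$ and $\Gamma_j$, respectively, into the same space $\Gamma_l$. By Lemma 4,
$$\Gamma_k\xrightarrow{\ f_r\ }\Gamma_l\xleftarrow{\ f_s\ }\Gamma_j$$
are $\Lambda$-equivalences.

**(b) $n$ odd.** Here two classical formulas suffice; see for example [Cr, §2]. For a section $\tau$ of degree $m$, define fibrewise maps
$$A(x)=2\langle x,\tau\rangle\,\tau-x,\qquad B(x)=2\langle x,\tau\rangle\,x-\tau .$$
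On each fibre, $A$ is orthogonal of determinant $(-1)^n$, so it has degree $-1$.

The map $B$ has degree $2$. Indeed, $B^{-1}(\tau)=\{\pm\tau\}$ and the derivative of $B$ at $\tau$ is twice the identity. The point $-\tau$ contributes with the same sign, because $B(-x)=B(x)$ and the antipodal map preserves orientation.

Both maps fix $\tau$, which determines the constant $c$ in Lemma 1. Hence they induce
$$A:\Gamma_k\to\Gamma_{2m-k},\qquad B:\Gamma_k\to\Gamma_{2k-m}.$$
By (D), $m$ can be any integer. If $j-k$ is even, use $A$ with $m=(k+j)/2$. If $j-k$ is odd, the hypothesis says that $2$ is a unit of $\Lambda$, and we use $B$ with $m=2k-j$. In both cases Lemma 4 gives a $\Lambda$-equivalence $\Gamma_k\to\Gamma_j$, and we take $l=j$. ∎

## 6. Remarks

**The localised formulation.** In [BM] the rational isomorphism is displayed using an equivalence between the spaces of sections of degrees $k$ and $j$ of the fibrewise rationalisation $E_{(0)}$. Our maps give this form too. After fibrewise rationalisation they are homotopy equivalences on fibres, hence fibre homotopy equivalences [Do]. So they induce equivalences $\Gamma_k(E_{(0)})\to\Gamma_l(E_{(0)})\leftarrow\Gamma_j(E_{(0)})$ compatible with the localisation maps of [Mø, Theorem 5.3].

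**Sharpness.** For even $n$ and $r\ne0$, the equation $2c=(1-r)\chi$ in Lemma 1 shows that the hypothesis of Proposition 3 is necessary. Condition (a) cannot be weakened in general, since $H_1(C_k(S^2);\mathbb Z)\cong\mathbb Z/(2k-2)$ for $k\ge2$ [FV].
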